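# The basin of attraction of the singular eternal solutions of the fast diffusion equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the subcritical fast diffusion equation in the punctured space. Hsu proved that the rescaled solution converges to the singular profile $f_\lambda$ if the initial datum lies below some profile and at finite weighted $L^1$ distance from $f_\lambda$. We find the exact basin of attraction among all data lying below a profile near the origin: convergence holds if and only if an explicit Gaussian mean of the datum converges. We then remove the profile bound, allowing relative deviations of order $(\log(1/|x|))^{-1/2-\varepsilon}$ in a negative Sobolev norm, and show that the exponent $1/2$ is sharp. We also prove unconditional uniqueness and a Liouville theorem.

## 1. Introduction

Fix $n\ge3$, $0<m<\frac{n-2}{n}$ and $\beta<0$. Set
$$q=\frac1{1-m},\quad \alpha=2q\beta,\quad \mu=n-2q,\quad \delta=2q-2,\quad b=\delta-\mu,\quad \kappa=-\frac b{2\mu},\quad K=\frac{2(n-1)\mu}{|\beta|}.$$
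Then $\delta>0$ and $0<\mu<n-2$. On $\mathbb R^n_*=\mathbb R^n\setminus\{0\}$ consider
$$u_t=\tfrac{n-1}{m}\Delta u^m,\qquad u(\cdot,0)=u_0. \tag{1.1}$$
Throughout, $0\le u_0\in L^\infty_{\rm loc}(\mathbb R^n_*)$, with no condition at infinity. As in [HP, H1], a *solution* is positive and classical for all $t>0$ and attains $u_0$ in $L^1_{\rm loc}(\mathbb R^n_*)$. Its rescaling is $v(x,t)=e^{\alpha t}u(e^{\beta t}x,t)$.

Hui and Park [HP] constructed radial eternal solutions
$$U_\lambda(x,t)=e^{-\alpha t}f_\lambda(e^{-\beta t}x),\qquad f_\lambda(x)=\lambda^{2q}f_1(\lambda x),\qquad \lambda>0,$$
with $|x|^2f_1^{1-m}\sim K\log(1/|x|)$ at $0$ and $f_1\sim|x|^{-(n-2)/m}$ at infinity. The profile $f_\lambda$ is strictly decreasing in $\lambda$.

### Previous results

Hui and Park proved $v\to f_\lambda$ for restricted $(n,m)$, for data that lie between two profiles and satisfy a weighted integrability condition. The best result I know for the full range is the following.

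**Theorem (Hsu [H1]).** *Suppose $0\le u_0\le f_{\bar\lambda}$ for some $\bar\lambda$, and*
$$\int|u_0-f_\lambda|\,|x|^{-\mu}dx<\infty. \tag{1.2}$$
*Then (1.1) has a unique solution with $u\le U_{\bar\lambda}$, and $v-f_\lambda\to0$ in $L^1(|x|^{-\mu})$ and in $C^2_{\rm loc}$.*

In [H2], Hsu shows that an eternal solution below $U_{\bar\lambda}$ equals $U_\lambda$ if its weighted distance to $U_\lambda$ tends to zero along a sequence $t_j\to-\infty$.

For $m=\frac{n-2}{n+2}$, the Kelvin transform turns $f_\lambda$ into a steady Yamabe soliton on $\mathbb R^n$. Choi and Daskalopoulos [CD] proved convergence to this soliton when the datum has the same two-term pointwise expansion, up to an integrable perturbation. An analogue for the regular eternal profiles with other $m$ is in [H3]. All these convergence theorems give sufficient conditions only.

### New results

Write $x=e^{-s}\theta$ with $(s,\theta)\in\mathcal C=\mathbb R\times S^{n-1}$, and let $\Omega_s=(s-1,s+1)\times S^{n-1}$. A bar over a function denotes its mean over $S^{n-1}$. Define
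$$g(s,\theta)=(1-m)\,s\Big(\frac{u_0}{f_1}(e^{-s}\theta)-1\Big)\quad(s>0),\qquad g=0\quad(s\le0).$$
For $u_0=f_\lambda$ one has $g\to-\log\lambda$ as $s\to\infty$, by (2.3) below. For large $\sigma$ put
$$G(\sigma)=\sqrt{\frac{\mu}{2\pi\log\sigma}}\int_{\mathbb R}\exp\Big(-\frac{\mu(s-\sigma)^2}{2\log\sigma}\Big)\bar g(s)\,ds,\qquad \xi(\sigma)=G(\sigma-\kappa\log\sigma).$$
Solutions of (1.1) are always unique, with no growth restriction (Lemma 2.1).

**Theorem A (the exact basin).** *Suppose that near the origin either $u_0\le f_{\bar\lambda}$, or $f_{\bar\lambda}\le u_0\le Cf_1$, for some $\bar\lambda,C>0$. For each $\lambda>0$ the following are equivalent:*

1. *(1.1) has a solution, and $v(\cdot,t)\to f_\lambda$ locally uniformly as $t\to\infty$.*
2. *$G(\sigma)\to-\log\lambda$ as $\sigma\to\infty$.*

*Moreover, whenever $G$ is bounded, the solution exists and*
$$v(\cdot,t)-f_{\lambda(t)}\to0\ \text{ in }C^\infty_{\rm loc}(\mathbb R^n_*),\qquad\lambda(t)=e^{-\xi(|\beta|t)}. \tag{1.3}$$

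In particular, (1.3) describes every solution that starts between two profiles.

The next theorem has no profile bound on either side. Its hypotheses are:

- **(H1)** $u_0\le Cf_1$ for $0<|x|\le1$, with an arbitrary constant $C$.
- **(H2)** $\|g\|_{H^{-1}(\Omega_s)}\le C(1+|s|)^\gamma$ for all $s$, with some $\gamma<\frac12$.

Both hold if $u_0/f_1=1+O\big((\log\frac1{|x|})^{-1/2-\varepsilon}\big)$ as $x\to0$.

We say that $G$ has *bounded increments*, respectively *vanishing increments*, if $\sup_{|s|\le1}|G(\sigma+s)-G(\sigma)|$ is bounded, respectively tends to $0$, as $\sigma\to\infty$. For a function $T(\sigma)$, consider the property
$$e^{-2q\sigma}u(e^{-\sigma}x,T(\sigma)+t)\to U_1(x,t)\quad\text{locally uniformly on }\mathbb R^n_*\times\mathbb R\text{ as }\sigma\to\infty. \tag{1.4}$$
For $|\beta|T=\sigma-\log\lambda$, this is equivalent to $v\to f_\lambda$ locally uniformly.

**Theorem B.** *Assume (H1) and (H2). Then (1.1) has a solution, and the following hold.*

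*(a) If $G$ has vanishing increments, then (1.4) holds in $C^\infty_{\rm loc}$ with $|\beta|T(\sigma)=\sigma+\xi(\sigma)$. If $G$ is also bounded, then (1.3) holds. In particular, $G\to-\log\lambda$ implies $v\to f_\lambda$ in $C^\infty_{\rm loc}$.*

*(b) Suppose $G$ has bounded increments and (1.4) holds for some $T$ with $|\beta|T(\sigma)/\sigma\to1$. Then $G$ has vanishing increments and $|\beta|T(\sigma)=\sigma+\xi(\sigma)+o(1)$.*

I do not know whether the assumption of bounded increments can be dropped in (b). Theorem A does not need it.

**Theorem C (the exponent is sharp).** *Suppose $g=s^{1/2}\theta_1$ for large $s$. Then (H1) holds, the bound in (H2) holds with $\gamma=\frac12$, and $G\to0$. Nevertheless $v$ does not converge to $f_1$. It converges to $f_\lambda$ with*
$$-\log\lambda=\frac{m\mu}{2n(1+m)}.$$

**Theorem D (Hsu's theorem without the upper profile).** *Under (1.2) alone, (1.1) has a unique solution, and $\|v(\cdot,t)-f_\lambda\|_{L^1(|x|^{-\mu})}\to0$. If (H1) also holds, then $v\to f_\lambda$ in $C^\infty_{\rm loc}$.*

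**Theorem E (Liouville theorem).** *A solution on $\mathbb R^n_*\times\mathbb R$ that lies between two of the $U_\lambda$ is itself one of the $U_\lambda$.*

### Examples

In each example only the behaviour near $x=0$ is prescribed, and (1.2) fails for every $\lambda$.

1. Let $g=\cos(s/(\log s)^p)$ with $p>0$. This datum lies between two profiles near $0$. Here
$$G(\sigma)=\exp\Big(-\frac{(1+o(1))(\log\sigma)^{1-2p}}{2\mu}\Big)\,g(\sigma)+o(1).$$
So $v\to f_1$ if $p<\frac12$, while $v$ has no limit if $p\ge\frac12$.

2. Let $g=s^\gamma\cos\omega s$ with $0<\gamma<\frac12$. This datum lies neither above nor below any profile. Here $G=\sigma^{\gamma-\omega^2/(2\mu)}\cos\omega\sigma+o(1)$. So $v\to f_1$ if $\omega^2>2\mu\gamma$. If $\omega^2=2\mu\gamma$, then (1.4) fails for every $T\sim\sigma/|\beta|$.

3. Let $u_0=2f_1\mathbf 1_{\{\sin(1/|x|)>0\}}$. Then $g$ has a primitive of size $O(se^{-s})$. So $v\to f_1$, although $|u_0/f_1-1|=1$.

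### Method

On the cylinder, $U_\lambda$ is a travelling front. Ahead of the front, the pressure approximately solves a heat equation in a logarithmic time variable. When the front reaches $s=\sigma$, the heat time elapsed there is about $\frac{\log\sigma}{2\mu}$. This produces $G$.

Section 3 shows that a solution follows an approximate solution until the front arrives. Section 4 estimates the linear evolution, and Section 5 treats the initial layer for rough data.

The criterion is analogous to the Repnikov–Eidelman stabilization theorem [RE] and to the description of bistable fronts by a diffusion equation in [RR]. Lemma 2.1 uses the test function method of Herrero and Pierre [HeP]. The positivity argument in Lemma 2.3 is from [H1]. Multiplicative barriers that blow up or vanish on a boundary were used in [CD]; ours live on shrinking windows of logarithmic width.

## 2. The equation on the cylinder

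From now on $\nabla$ and $\Delta$ refer to $\mathcal C$. Put
$$w(s,\theta,t)=|x|^{2q}u\big(x,\tfrac t{n-1}\big),\qquad c=\frac{|\beta|}{n-1}=\frac{2\mu}K,\qquad A=\Delta+b\partial_s,\qquad L=A-\delta\mu.$$
Then (1.1) becomes
$$w_t=\tfrac1mLw^m, \tag{2.1}$$
and $L^1(|x|^{-\mu})$ becomes $L^1(\mathcal C)$. The pressure $P=w^{1-m}$ satisfies
$$P_t=\mathcal N[P]-2\mu,\qquad \mathcal N[P]=\frac{AP}P+(q-2)\frac{|\nabla P|^2}{P^2}=A\log P+(q-1)|\nabla\log P|^2. \tag{2.2}$$

Let $F(s)=|x|^{2q}f_1(x)$. Then $U_\lambda$ corresponds to $F(s-ct-\log\lambda)$, and $v$ corresponds to $w(s+ct,\theta,t)$. We use two known facts.

**The profile** ([HP, Theorems 1.1, 1.2 and Lemmas 2.2, 2.3], arXiv numbering). The function $F$ is strictly increasing, $F(-\infty)=0$, and $\Pi=F^{1-m}/K$ satisfies, for a constant $B$,
$$\Pi(s)=s+\kappa\log s+B+o(1)\quad(s\to\infty),\qquad 0<\Pi'\le C\ \text{ on }[0,\infty). \tag{2.3}$$

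**Interior regularity** ([S], [DK, §1.5], [LSU]). A locally uniformly bounded family of solutions is locally equicontinuous. If it is also locally uniformly positive, it is bounded in $C^k_{\rm loc}$ for every $k$.

For $W\ge2$, let $\chi_W(s)\in[0,1]$ be a smooth cutoff equal to $1$ for $|s|\le W-1$ and to $0$ for $|s|\ge W$, with derivatives bounded independently of $W$. Fix $\nu_0\in(0,1]$ with $\nu_0^2+|b|\nu_0\le\delta\mu$.

**Lemma 2.1.** *Let $w_1,w_2$ be solutions, let $0<\nu\le\nu_0$, and put $\psi=\operatorname{sech}(\nu s)\chi_W^{2q}$ and $J(t)=\int_{\mathcal C}(w_1-w_2)_+\psi$. Then for $t\ge t_0\ge0$,*
$$J(t)^{1-m}\le J(t_0)^{1-m}+C(n,m)\,(t-t_0)\,e^{-(1-m)\nu W}. \tag{2.4}$$
*Consequently $\int_{\mathcal C}(w_1-w_2)_+(t)\le\int_{\mathcal C}(w_1-w_2)_+(0)$. So uniqueness, comparison and $L^1(\mathcal C)$ contraction hold for all solutions.*

*Proof.* Let $L^*=\Delta-b\partial_s-\delta\mu$. The choice of $\nu_0$ gives $L^*\operatorname{sech}(\nu s)\le0$. Since $2q-2=2qm$, it follows that
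$$L^*\psi\le Ce^{-(1-m)\nu W}\psi^m\,\mathbf 1_{\{W-1\le|s|\le W\}}.$$
Kato's inequality gives $J'\le\frac1m\int(w_1^m-w_2^m)_+L^*\psi$. By $(w_1^m-w_2^m)_+\le(w_1-w_2)_+^m$ and Hölder's inequality, $J'\le Ce^{-(1-m)\nu W}J^m$. This gives (2.4). For the last assertion, let $W\to\infty$ and then $\nu\to0$. ∎

**Lemma 2.2.** *Suppose a solution is continuous up to time $t_0$, and $P(\cdot,t_0)\le M$ for $|s-s_0|\le\frac12$. Then $P(s_0,\theta,t)\le M+C(n,m)(t-t_0)$ for $t\ge t_0$.*

*Proof.* The function $\Phi=(1-4(s-s_0)^2)^{-2}$ satisfies $\mathcal N[\Phi]\le C\Phi$ for $|s-s_0|<\frac12$. Hence $(M+C(t-t_0))\Phi$ is a strict supersolution of (2.2), and it is infinite on the lateral boundary. ∎

**Lemma 2.3.** *If $\sup_s\int_{\Omega_s}w_0=\infty$, then a solution exists. Moreover, $t^{-q}w$ is nonincreasing in $t$, and*
$$P(s,\theta,t)\le\|w_0\|_{L^\infty(\Omega_s)}^{1-m}+Ct. \tag{2.5}$$

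*Proof.* Let $u_{0,j}$ be $1/j$ plus a mollification of $u_0\mathbf 1_{\{1/j<|x|<j\}}$ at a scale tending to $0$. Let $u_j$ be the bounded, smooth, positive solution on all of $\mathbb R^n$ with this datum. Comparison with $\Lambda^qu_j(x,t/\Lambda)$ for $\Lambda>1$ shows that $t^{-q}u_j$ is nonincreasing. This is the Aronson–Bénilan inequality.

By Lemma 2.2, the corresponding $w_j$ are locally uniformly bounded. Apply (2.4) to $w_i,w_j$, and let $i,j\to\infty$ and then $W\to\infty$. This shows that $(w_j)$ is Cauchy in $C([0,T];L^1_{\rm loc})$ for every $T$. The limit $w$ has trace $w_0$, and the convergence is locally uniform for $t>0$ by equicontinuity. The monotonicity and (2.5) pass to the limit.

The function $I(t)=\int w_j\,\chi_2(s-s_0)^{2q}$ satisfies $|I'|\le CI^m$, so $I(t)^{1-m}\ge I(0)^{1-m}-Ct$ with $C$ independent of $j$ and $s_0$. By the hypothesis, $w(\cdot,t)\not\equiv0$ for every $t$.

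Fix $t>0$. The Aronson–Bénilan inequality gives $\Delta_xu_j^m\le Cu_j^m$ on each compact annulus. The weak Harnack inequality ([GT, Theorem 8.18]; see [H1, Lemma 3.2]) then gives $\inf_Eu_j^m\ge c_{E,t}\int_Eu_j^m$ for each compact annulus $E$. Hence $w>0$, and $w$ is smooth by interior regularity. ∎

## 3. Following an approximate solution up to the front

In this section the front reaches $s=0$ at about time $t=0$. For $t<0$ put
$$y=-ct,\qquad \tau=-\frac{\log y}{2\mu},\qquad Q=\frac PK.$$
We use $y$ and $\tau$ interchangeably as time labels; note that $y$ decreases in time. Since $dt/d\tau=Ky$, equation (2.2) reads
$$\mathcal E[Q]:=\frac{Q_\tau}y-\mathcal N[Q]+2\mu=0.$$
For any function $h$ with $y+h>0$,
$$y\,\mathcal E[y+h]=h_\tau-Ah+\frac{h\,Ah}{y+h}-(q-2)\frac{y|\nabla h|^2}{(y+h)^2}. \tag{3.1}$$
The function $h_*=s+b\tau+B=s+\kappa\log y+B$ solves $h_\tau=Ah$.

Fix $N=N(n,m)$ so large that
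$$N\ge4|\kappa|+4,\qquad \mu N^2\ge32,\qquad (1-m)\nu_0N\ge4,$$
and as required in Step 1 below. Define
$$D_y=\{\cosh s<y^N\}\subset\mathcal C,\qquad D'_y=\{|s|\le\tfrac N2\log y\}\subset\mathcal C.$$
By (2.3), for each fixed $\ell$,
$$\sup_{D_y'}|\Pi(s+y+\ell)-y-h_*-\ell|\to0\qquad(y\to\infty). \tag{3.2}$$

**Proposition 3.1.** *Let $Y_j\to\infty$. Let $w_j$ solve (2.1) for $t>-Y_j/c$, and be positive and continuous up to $t=-Y_j/c$. Let $h_j$ be smooth functions. Suppose there are $M$, $y_0$ and $\varepsilon\in(0,\frac12]$ such that:*

*(i) On $D_y$, for $y_0\le y\le Y_j$,*
$$|h_j|+|\nabla h_j|+|\nabla^2h_j|+|\partial_\tau h_j|\le My^{1/2},\qquad |y\,\mathcal E[y+h_j]|\le My^{-\varepsilon}.$$

*(ii) At time $y=Y_j$, $\ \sup_{D_y}|Q_j-y-h_j|\to0$ as $j\to\infty$.*

*Then there are $C$ and $y_1$, depending only on $n,m,M,y_0,\varepsilon$, such that for every fixed $y\ge y_1$,*
$$\limsup_{j\to\infty}\ \sup_{D'_y}|Q_j-y-h_j|\le Cy^{-\varepsilon}. \tag{3.3}$$
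*Suppose also that $h_j\to h_*+\ell$ locally uniformly on $\mathcal C$ for each fixed large $y$. Then $w_j\to F(s-ct+\ell)$ in $C^\infty_{\rm loc}(\mathcal C\times\mathbb R)$.*

*Proof.* **Step 1: barriers.** Choose $\epsilon_j\to0$ larger than the supremum in (ii), and put
$$R^\pm=y+h_j\pm(\epsilon_j+M_1y^{-\varepsilon}).$$
If $y$ is large and $\epsilon_j+M_1y^{-\varepsilon}\le1$, then (i) gives
$$y\mathcal E[R^\pm]=y\mathcal E[y+h_j]\pm2\mu\varepsilon M_1y^{-\varepsilon}+O(y^{-1/2}),$$
with a constant independent of $M_1$. Choose $M_1$ large, and then $y_1\ge2$ large. For large $j$ and $y_1\le y\le Y_j$, we then have on $D_y$
$$\pm\mathcal E[R^\pm]>0,\qquad \tfrac y2\le R^\pm\le2y,\qquad |R^\pm_\tau|\le4\mu y,\qquad|\nabla\log R^\pm|\le1.$$

Put $\zeta=y^{-N}\cosh s$, $z=\zeta/(1-\zeta)$ and $X=\log(1+z)$. Then
$$X_s=z\tanh s,\qquad X_{ss}=z+X_s^2,\qquad X_\tau=2\mu Nz.$$
Fix $p\ge1$ with $(q-1)p\ge2$, and let $Q^\pm=R^\pm(1+z)^{\pm p}$. The logarithmic form of $\mathcal N$ in (2.2) gives
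$$\begin{aligned}\mathcal E[Q^\pm]-\mathcal E[R^\pm]={}&\pm2\mu Np\,z(1+z)^{\pm p}\frac{R^\pm}y+\big((1+z)^{\pm p}-1\big)\frac{R^\pm_\tau}y\\&-p\big((q-1)p\pm1\big)z^2\tanh^2s+O(z).\end{aligned}$$
The constant in $O(z)$ depends only on $n$ and $m$. Hence, with $C_0=C_0(n,m)\ge1$,
$$\mathcal E[Q^+]>(\mu Np-C_0)\,z(1+z)^p,$$
$$\mathcal E[Q^-]<C_0z-\mu Np\,z(1+z)^{-p}-z^2\tanh^2s.$$

We require $\mu Np\ge C_0(1+2C_0)^p$. Then $\mathcal E[Q^+]>0$ everywhere, and $\mathcal E[Q^-]<0$ where $z\le2C_0$. Where $z\ge2C_0$ we have $\zeta\ge\frac12$, so $\cosh s\ge8$ and $\tanh^2s\ge\frac12$. Thus $\mathcal E[Q^-]<0$ there too.

At time $y=Y_j$ we have $Q^-<Q_j<Q^+$. On the lateral boundary, $Q^+\to\infty$ and $Q^-\to0$. The sets $D_y$ shrink in time. A first contact of $Q_j$ with $Q^\pm$ would therefore occur at an interior point, where it would give $\pm\mathcal E[Q^\pm]\le0$. So
$$Q^-<Q_j<Q^+\quad\text{on }D_y,\qquad y_1\le y\le Y_j.$$
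On $D'_y$ we have $\zeta\le y^{-2}$, hence $|Q^\pm-R^\pm|\le C/y$. This proves (3.3).

**Step 2: the front.** Fix $d>0$. By (3.2) and (3.3), for each large $y$ and all $j\ge j(y)$,
$$F(s+y+\ell-d)\le w_j(s,\theta,-y/c)\le F(s+y+\ell+d)\quad\text{on }D_y'.$$
Apply (2.4) from time $-y/c$, with $\nu=\nu_0$ and $W=\frac N2\log y$, to compare $w_j$ with the solutions $F^\pm=F(s-ct+\ell\pm d)$. Since $e^{-(1-m)\nu_0W}\le y^{-2}$, we obtain
$$\int\big[(w_j-F^+)_++(F^--w_j)_+\big]\psi\le Cy^{-q}\qquad(|t|\le y/c).$$
Let $j\to\infty$, then $y\to\infty$, then $d\to0$. This gives $w_j\to F(s-ct+\ell)$ in $L^1_{\rm loc}(\mathcal C\times\mathbb R)$.

Lemma 2.2, applied from time $-y/c$ for a fixed large $y$, bounds $w_j$ on any given compact set. By equicontinuity the convergence is locally uniform. The limit is positive, so the convergence is smooth. ∎

## 4. The linear problem

In Sections 4–6 we assume (H1) and (H2). Increasing $\gamma$ if necessary, we take $\frac14<\gamma<\frac12$. By (H1), $|g|\le C|s|$. Testing (H2) against a fixed bump function shows that $\int_{\Omega_s}w_0\to\infty$ as $s\to\infty$. So the solution exists, by Lemma 2.3.

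Gaussian bounds for the heat kernel and a partition of unity give, for $\frac14\le r\le1$,
$$|\nabla^ke^{rA}f(s,\theta)|\le C_k\sum_{l\in\mathbb Z}e^{-|l-s|}\|f\|_{H^{-1}(\Omega_l)}. \tag{4.1}$$
The same holds with $\Delta$ in place of $A$, or with $L^1$ in place of $H^{-1}$. Hence $H(\cdot,r)=e^{r\Delta}g$ satisfies
$$|\nabla^kH(s,\theta,r)|\le C_k(1+|s|+\sqrt r)^\gamma\qquad(r\ge\tfrac12). \tag{4.2}$$
Since $G(\sigma)=\bar H(\sigma,\frac{\log\sigma}{2\mu})$, we have $G(\sigma)=O(\sigma^\gamma)$.

For large $\sigma$ put
$$\sigma'=\sigma-\kappa\log\sigma,\qquad\xi=G(\sigma'),\qquad Y=\sigma+\xi,\qquad\tau_0=-\frac{\log Y}{2\mu}.$$
Let $\phi=\phi^\sigma$ solve $\phi_\tau=A\phi$ with $\phi(\tau_0)=g(\sigma+\cdot)-\xi$. Explicitly,
$$\phi(s,\theta,\tau)=H\big(\sigma+s+b(\tau-\tau_0),\theta,\tau-\tau_0\big)-\xi.$$
The direct bound on $\phi$ is of order $\sigma^\gamma$. The next lemma gives a bound independent of $\sigma$.

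**Lemma 4.1.** *Suppose $G$ has bounded increments, and let $\gamma<\gamma_1<\frac12$.*

*(a) For $k\le2$ and $\tau_0+1\le\tau\le0$, we have $|\nabla^k\phi|\le Cy^{\gamma_1}(1+|s|)$, with $C$ independent of $\sigma$.*

*(b) As $\sigma\to\infty$, $\ \phi(s,\theta,0)=G(\sigma'+s)-G(\sigma')+o(1)$ locally uniformly.*

*(c) If $G$ has vanishing increments, then $\phi(\cdot,\tau)\to0$ locally uniformly for each fixed $\tau\le0$.*

*Proof.* Write $\|f\|_*=\sup|f|/(1+|s|)$. We have
$$\bar\phi(s,0)=\bar H\Big(\sigma-\kappa\log Y+s,\frac{\log Y}{2\mu}\Big)-\xi.$$
For $|s|\le\sigma/2$, these two arguments differ from those defining $G(\sigma'+s)$ by $O((\sigma^\gamma+|s|)/\sigma)$. By (4.2),
$$\bar\phi(s,0)=G(\sigma'+s)-G(\sigma')+O\big(\sigma^{2\gamma-1}(1+|s|)\big)\qquad(|s|\le\sigma/2). \tag{4.3}$$
For $|s|\ge\sigma/2$, (4.2) gives $|\bar\phi(s,0)|\le C|s|^\gamma$. Using bounded increments for the first estimate below and (4.2) for the second, we get
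$$\|\bar\phi(0)\|_*\le C,\qquad\|\phi(\tau_0+\tfrac12)\|_*\le C\sigma^\gamma.$$
Put $r=\tau-\tau_0-\frac12\ge\frac12$, and note that $\sigma^\gamma\le Cy^\gamma e^{2\mu\gamma r}$.

We estimate low frequencies backward from time $0$, and everything else forward from time $\tau_0+\frac12$. Choose $0<\omega_1<\omega_2$ with
$$2\mu\gamma<\omega_1^2<\omega_2^2<2\mu\gamma_1,$$
and choose $\varphi\in C_c^\infty(-\omega_2,\omega_2)$ equal to $1$ on $[-\omega_1,\omega_1]$. Write
$$\phi=\varphi(D)\bar\phi+(1-\varphi(D))\bar\phi+(\phi-\bar\phi)=:\phi_1+\phi_2+\phi_3,\qquad D=-i\partial_s.$$
A Fourier multiplier $\mathfrak m(\omega)$ has operator norm at most
$$\int(1+|s|)|\check{\mathfrak m}(s)|\,ds\le C\|\mathfrak m\|_{H^2}$$
with respect to $\|\cdot\|_*$.

The function $\phi_1(\tau)$ is obtained from $\bar\phi(0)$ by the multiplier $\varphi(\omega)e^{\tau(-\omega^2+ib\omega)}$. Therefore
$$\|\nabla^k\phi_1(\tau)\|_*\le C(1+|\tau|)^2e^{\omega_2^2|\tau|}\le Cy^{\gamma_1}.$$
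The function $\phi_2(\tau)$ is obtained from $\bar\phi(\tau_0+\frac12)$ by the multiplier $(1-\varphi(\omega))e^{r(-\omega^2+ib\omega)}$. For $\phi_3$ we use the spectral gap $n-1>2\mu\gamma$ of the sphere. For some $c_1>0$, these give
$$\|\nabla^k\phi_2(\tau)\|_*+\|\nabla^k\phi_3(\tau)\|_*\le C(1+r)^2\big(e^{-\omega_1^2r}+e^{-(n-1)r}\big)\sigma^\gamma\le Cy^\gamma e^{-c_1r}.$$
This proves (a).

For fixed $\tau$, we have $r\to\infty$ as $\sigma\to\infty$, so $\phi_2,\phi_3\to0$. Together with (4.3), this proves (b).

In case (c), $\bar\phi(\cdot,0)\to0$ locally uniformly and is bounded in $\|\cdot\|_*$. Dominated convergence gives $\phi_1(\tau)\to0$ locally uniformly. ∎

## 5. The initial layer

Put
$$w^\sigma(s,\theta,t)=w(\sigma+s,\theta,Y/c+t),\qquad h=h^\sigma=h_*+\phi^\sigma.$$
Apply the notation of Section 3 to $w^\sigma$. Its initial time is $\tau_0$, that is, $y=Y$.

**Lemma 5.1.** *Let $W=(\log\sigma)^2$. At time $\tau=\tau_0+1$,*
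$$\sup_{|s|\le W}|Q-y-h|\to0\qquad(\sigma\to\infty).$$

*Proof.* Put
$$\rho=(Q/y)^q-1,\qquad\eta=\frac{(1+\rho)^m-1}m,\qquad\epsilon=\sigma^{\gamma-1}.$$
The condition $\gamma<\frac12$ enters through $\epsilon^2=o(1/\sigma)$. Since $\delta\mu/m=2\mu q$ and $2\mu q-\delta\mu=2\mu$, equation (2.1) becomes
$$\rho_\tau=L\eta+2\mu q\rho=(A+2\mu)\rho+L(\eta-\rho). \tag{5.1}$$
By (H1) and (2.5), $-1\le\rho\le C$ for $|s|\le5W$ and $\tau_0\le\tau\le\tau_0+2$. In this region, therefore,
$$\eta=a\rho\ \text{ with }\ C^{-1}\le a\le C,\qquad|\eta-\rho|\le C\rho^2.$$
For a cutoff $\chi(s)$ we shall use the identity
$$\chi L\eta=L(\chi\eta)-2\partial_s(\chi'\eta)+(\chi''-b\chi')\eta. \tag{5.2}$$

**Step 1: the datum.** With $\Theta=(\Pi(\sigma+s)/Y)^q$, we have
$$\frac Yq\rho(\tau_0)=\frac Yq(\Theta-1)+\frac{Y\Theta}{\sigma+s}\,g(\sigma+s,\theta).$$
For $|s|\le6W$, (2.3) gives
$$\Pi(\sigma+s)-Y=h_*(\tau_0)-\xi+o(1)=O(\sigma^\gamma).$$
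Hence $\frac Yq(\Theta-1)=h_*(\tau_0)-\xi+o(1)$. Also by (2.3), $Y\Theta/(\sigma+s)=1+O(\epsilon)$ in $C^1$. By (H2), uniformly for $|l|\le5W$,
$$\Big\|\rho(\tau_0)-\frac qYh(\tau_0)\Big\|_{H^{-1}(\Omega_l)}=o(1/\sigma),\qquad\|\rho(\tau_0)\|_{H^{-1}(\Omega_l)}\le C\epsilon. \tag{5.3}$$

**Step 2: an $H^{-1}$ estimate.** For $|s_0|\le3W$, let $\chi=\operatorname{sech}(s-s_0)\chi_{4W}$. Then
$$|\chi'|+|\chi''|\le C\chi+Ce^{-W}\mathbf 1_{\{4W-1\le|s|\le4W\}}.$$
By (5.1) and (5.2),
$$(\chi\rho)_\tau=-(1-\Delta)(\chi\eta)+\mathcal R,\qquad\|\mathcal R\|_{H^{-1}(\mathcal C)}\le C\|\chi\rho\|_{L^2}+Ce^{-W}.$$
Let $E=\langle\chi\rho,(1-\Delta)^{-1}(\chi\rho)\rangle$. Then
$$E'\le-2\int a\chi^2\rho^2+CE^{1/2}\big(\|\chi\rho\|_{L^2}+e^{-W}\big)\le-C^{-1}\|\chi\rho\|^2_{L^2}+CE+Ce^{-2W}.$$
The function $E$ is continuous at $\tau_0$, because $\rho$ is bounded and attains its datum in $L^1_{\rm loc}$. By (5.3), $E(\tau_0)\le C\epsilon^2$. Gronwall's inequality gives
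$$\int_{\tau_0}^{\tau_0+2}\!\!\int_{\Omega_{s_0}}\rho^2\le C\epsilon^2\qquad(|s_0|\le3W). \tag{5.4}$$

**Step 3: smoothing.** The functions $Y^{-q}w^\sigma(s_0+s,\theta,Yt)$ solve (2.1). They are uniformly bounded on the fixed space-time cylinder corresponding to the domain of integration in (5.4). By equicontinuity and (5.4), $\rho\to0$ uniformly for $|s|\le3W$ and $\frac14\le\tau-\tau_0\le\frac74$.

On slightly smaller sets, all derivatives of $\rho$, and hence of $a$, are therefore bounded. Apply interior estimates to the linear equation $\rho_\tau=L(a\rho)+2\mu q\rho$ and use (5.4). This gives
$$|\rho|+|\nabla\rho|+|\nabla^2\rho|\le C\epsilon\qquad\big(|s|\le2W,\ \tfrac12\le\tau-\tau_0\le1\big). \tag{5.5}$$

**Step 4: Duhamel's formula.** Now take $\chi=\chi_{2W}$. By (5.1) and (5.2),
$$(\partial_\tau-A-2\mu)(\chi\rho)=L\big(\chi(\eta-\rho)\big)-2\partial_s(\chi'\eta)+(\chi''-b\chi')\eta.$$
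Evaluate Duhamel's formula at time $\tau_0+1$ and at a point with $|s|\le W$. The contributions are as follows.

- The last two terms are supported at distance at least $W-1$ from the point, and $\eta$ is bounded. They contribute $O(e^{-W})$.
- For $\tau\le\tau_0+\frac12$, move $L$ onto the kernel in the first term. By (5.4) and the $L^1$ form of (4.1), the contribution is $O(\epsilon^2)$.
- For $\tau\ge\tau_0+\frac12$, the first term is pointwise $O(\epsilon^2)$, by (5.5).
- By (5.3) and (4.1), the initial term is $\frac qYe^{A+2\mu}h(\tau_0)+o(1/\sigma)=\frac qyh+o(1/\sigma)$. Removing the cutoff here costs $O(e^{-W/2})$, because $|h(\tau_0)|\le C(\sigma+|s|)$.

Thus $\rho=qh/y+o(1/\sigma)$. Finally, by (5.5),
$$Q=y(1+\rho)^{1/q}=y+\frac{y\rho}q+O(\sigma\epsilon^2)=y+h+o(1).\qquad∎$$

## 6. Proof of Theorem B

Existence was shown in Section 4. In both parts of the theorem, $G$ has bounded increments. Fix $\gamma<\gamma_1<\gamma_2<\frac12$.

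On $D_y$ we have $|s|\le C\log y$. By Lemma 4.1(a), $h^\sigma$ and its spatial derivatives up to order two are $O(y^{\gamma_2})$ there, for $2\le y\le e^{-2\mu}Y$. Since $h^\sigma_\tau=Ah^\sigma$, formula (3.1) gives hypothesis (i) of Proposition 3.1 with $\varepsilon=1-2\gamma_2$. Lemma 5.1 gives hypothesis (ii) at time $y=e^{-2\mu}Y$.

So the proposition applies along every sequence $\sigma\to\infty$. For $y\ge y_1$ it gives
$$\limsup_{\sigma\to\infty}\ \sup_{D_y'}|Q^\sigma-y-h_*-\phi^\sigma|\le Cy^{-\varepsilon}. \tag{6.1}$$

**Part (a).** By Lemma 4.1(c), $h^\sigma\to h_*$. Hence $w^\sigma\to F(s-ct)$ in $C^\infty_{\rm loc}$, which is (1.4) with $|\beta|T=Y$. If $G$ is bounded, then
$$w(\sigma+s,\theta,\sigma/c)=w^\sigma(s,\theta,-\xi/c)=F(s+\xi)+o(1)\quad\text{in }C^\infty_{\rm loc}.$$
This is (1.3).

**Part (b).** Put $\tilde Y=|\beta|T(\sigma)$. We first show that $\tilde Y-Y$ is bounded for large $\sigma$. By (6.1), we can fix $y$ and $C_1$ such that
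$$1\le w(\sigma,\theta,(Y-y)/c)\le C_1$$
for all large $\sigma$. Choose $R$ with $F(R)>C_1$ and $F(-R)<1$. By (1.4),
$$w(\sigma,\theta,(\tilde Y\mp R)/c)\to F(\pm R).$$
Recall that $t^{-q}w$ is nonincreasing and that $\tilde Y/Y\to1$. If $\tilde Y-R\ge Y-y$ along a sequence, we get $F(R)\le C_1$. If $\tilde Y+R\le Y-y$ along a sequence, we get $1\le F(-R)$. Both are false, so $\tilde Y-Y$ is bounded.

Take any sequence $\sigma\to\infty$ along which $\tilde Y-Y$ converges, say to $d$. By (1.4), $w^\sigma\to F(s-ct+d)$ locally uniformly. By (6.1) and (3.2), along this sequence,
$$\limsup_\sigma\ \sup_{D_y'}|\phi^\sigma(\tau)-d|\le\epsilon(y),\qquad\text{where }\epsilon(y)\to0\text{ as }y\to\infty.$$

We now use $\phi^\sigma(0)-d=e^{|\tau|A}(\phi^\sigma(\tau)-d)$. In the axial variable $s'$, the kernel is a Gaussian with mean $s-\kappa\log y$ and variance $\mu^{-1}\log y$. For $|s|\le1$ and large $y$, the complement of $D_y'$ is at distance at least $\frac N4\log y$ from the mean. Since $\mu N^2\ge32$, the integral of $1+|s'|$ against the kernel over this complement is $O(y^{-1}\log y)$. By Lemma 4.1(a),
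$$\limsup_\sigma\ \sup_{|s|\le1}|\phi^\sigma(s,\theta,0)-d|\le\epsilon(y)+Cy^{\gamma_1-1}\log y.$$

Let $y\to\infty$. By Lemma 4.1(b), $G(\sigma'+s)-G(\sigma')\to d$ uniformly for $|s|\le1$. Taking $s=0$ gives $d=0$. Every sequence $\sigma\to\infty$ has a subsequence of this kind, and $\sigma'$ takes all large values. Hence $\tilde Y-Y\to0$ and $G$ has vanishing increments. ∎

**Remark 6.1.** The proof of (a) uses the datum only through the constants in (H1) and (H2) and a bound on the rate at which the increments of $G$ vanish. So $w^\sigma\to F(s-ct)$ also holds when the datum depends on $\sigma$, provided these bounds are uniform.

## 7. Proof of Theorem A

Let $I_\sigma=[\sigma,\sigma+\sqrt{\log\sigma}]\times S^{n-1}$, and let $\langle f\rangle_\sigma$ be the average of $f$ over $I_\sigma$.

**Lemma 7.1.** *Suppose (H1) holds and $\langle|g|\rangle_\sigma$ is bounded for $\sigma\ge2$. Then (H2) holds, $G$ is bounded, and $|G'(\sigma)|\le C(\log\sigma)^{-1/2}$. Hence the solution exists and satisfies (1.3).*

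*Proof.* For large $s$ we have $\|g\|_{L^1(\Omega_s)}\le C\sqrt{\log s}$ and $\|g\|_{L^\infty(\Omega_s)}\le Cs$. Sobolev embedding on the $n$-dimensional cylinder and interpolation give
$$\|g\|_{H^{-1}(\Omega_s)}\le C\|g\|_{L^{2n/(n+2)}(\Omega_s)}\le Cs^{\frac12-\frac1n}\sqrt{\log s}.$$
This implies (H2).

The kernel $\Gamma(\sigma,s)$ defining $G$ satisfies
$$|\partial_\sigma^k\Gamma|\le C(\log\sigma)^{-(k+1)/2}\exp\Big(-\frac{\mu(s-\sigma)^2}{4\log\sigma}\Big),\qquad k=0,1.$$
Cover $[\sigma/2,2\sigma]$ by consecutive intervals of length $\sqrt{\log\sigma}$. On each of them, the integral of $|\bar g|$ is $O(\sqrt{\log\sigma})$. The remaining values of $s$ contribute $O(\sigma^{-1})$, since $|g|\le C|s|$. Summing gives the bounds on $G$ and $G'$. Theorem B(a) now applies. ∎

Under the hypotheses of Theorem A, (H1) holds. By (2.3), either $g\le M_0$ or $g\ge-M_0$ on all of $\mathcal C$, for some $M_0\ge0$. Suppose first that $g\le M_0$. With $c_0=\sqrt{\mu/(2\pi)}\,e^{-\mu/2}$, we then have
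$$M_0-G(\sigma)\ge c_0\langle M_0-g\rangle_\sigma. \tag{7.1}$$

If $G$ is bounded, then (7.1) shows that $\langle|g|\rangle_\sigma$ is bounded. Lemma 7.1 gives existence and (1.3). In particular, statement 2 implies statement 1.

Now assume statement 1. It suffices to show that $\langle M_0-g\rangle_\sigma$ is bounded. Indeed, (1.3) then holds and forces $\xi(\sigma)\to-\log\lambda$, which is statement 2.

Suppose these averages are unbounded, and fix a large $M$. Let $s_1=qM_0+2$. Choose points $\sigma_j\ge s_1$ with $\sigma_{j+1}\ge4\sigma_j$ and
$$a_j:=\langle M_0-g\rangle_{\sigma_j}\ge M.$$
Define a new datum $\tilde u_0$, equal to $u_0$ for $s<s_1$, by prescribing
$$\tilde g=M_0-\frac M{a_j}(M_0-g)\ \text{ on }I_{\sigma_j},\qquad\tilde g=M_0\ \text{ on the rest of }\{s\ge s_1\}.$$
Then $g\le\tilde g\le M_0$, so $u_0\le\tilde u_0$ and $\tilde u_0$ satisfies (H1). The averages $\langle|\tilde g|\rangle_\sigma$ are bounded. By Lemma 7.1, the solution $\tilde u$ exists and satisfies (1.3). Also, (7.1) applied to $\tilde g$ gives
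$$\tilde G(\sigma_j)\le M_0-c_0M.$$

Choose $t_j\to\infty$ with $|\beta|t_j-\kappa\log(|\beta|t_j)=\sigma_j$. By comparison,
$$v(\cdot,t_j)\le\tilde v(\cdot,t_j)\le f_{\exp(c_0M-M_0)}+o(1)$$
locally uniformly. Hence $\log\lambda\ge c_0M-M_0$, which is false for large $M$.

If instead $g\ge-M_0$, apply the same argument to $-g$. The new datum then satisfies $0\le\tilde u_0\le u_0$, where nonnegativity follows from $s_1>qM_0$. It has $\tilde G(\sigma_j)\ge c_0M-M_0$, and comparison gives $\log\lambda\le M_0-c_0M$. This is again false for large $M$. ∎

## 8. Proofs of Theorems C, D and E

**Proof of Theorem C.** Here $w_0=F(s)(1+qs^{-1/2}\theta_1)$ for large $s$, and the solution exists by Lemma 2.3. Put
$$w^\sigma(s,\theta,t)=w(\sigma+s,\theta,\sigma/c+t),\qquad \tau_0=-\frac{\log\sigma}{2\mu},\qquad r=\tau-\tau_0,$$
so that $y=\sigma e^{-2\mu r}$. By (2.3) and Taylor expansion,
$$Q(\tau_0)=\sigma+h_*+\sigma^{1/2}\theta_1-\tfrac{q-1}2\theta_1^2+o(1)\quad\text{on }D_\sigma.$$

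Let $\Lambda=n-1-\mu=2q-1>0$. Take $h=h_*+h_1+h_2$, where
$$h_1=\sigma^{1/2}e^{-(n-1)r}\theta_1=y^{1/2}e^{-\Lambda r}\theta_1,$$
and $h_2(\theta,r)$ solves
$$\partial_rh_2-\Delta h_2=e^{-2\Lambda r}\big[(n-1)\theta_1^2+(q-2)(1-\theta_1^2)\big],\qquad h_2(\theta,0)=-\tfrac{q-1}2\theta_1^2.$$
The function $h_2$ is a combination of $1$ and $\theta_1^2$, and it is bounded together with its derivatives. The bracket has spherical mean $(n-1)(q-1)/n$. So, as $r\to\infty$,
$$h_2\to\ell:=-\frac{q-1}{2n}+\frac{(n-1)(q-1)}{2n\Lambda}=\frac{m\mu}{2n(1+m)}.$$

We have $\Delta\theta_1=-(n-1)\theta_1$ and $|\nabla\theta_1|^2=1-\theta_1^2$. Thus $h_*+h_1$ solves $h_\tau=Ah$, and the source of $h_2$ cancels the leading quadratic terms of $h_1$ in (3.1). What remains is
$$y\mathcal E[y+h]=O(y^{-1/2}\log y)\quad\text{on }D_y.$$
So hypotheses (i) and (ii) of Proposition 3.1 hold with $\varepsilon=\frac14$, and $h\to h_*+\ell$ for each fixed $y$.

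Continuity at the initial time is used only in the barrier comparison. We apply that comparison to the smooth approximations from Lemma 2.3, whose data converge uniformly on the window, and pass to the limit.

The proposition gives $w^\sigma\to F(s-ct+\ell)$, that is, $v\to f_{e^{-\ell}}$. ∎

**Proof of Theorem D.** Condition (1.2) says that $w_0-F(\cdot-\log\lambda)\in L^1(\mathcal C)$. Hence $\int_{\Omega_s}w_0\to\infty$ as $s\to\infty$. Lemmas 2.3 and 2.1 give existence and uniqueness.

Let $u_{0,R}$ equal $u_0$ for $1/R<|x|<R$, and $f_\lambda$ elsewhere. Since $f_{\bar\lambda}\uparrow\infty$ locally uniformly as $\bar\lambda\downarrow0$, we have $u_{0,R}\le f_{\bar\lambda}$ for some $\bar\lambda$. Hsu's theorem applies to $u_{0,R}$. The contraction in Lemma 2.1 then gives
$$\limsup_{t\to\infty}\|v(\cdot,t)-f_\lambda\|_{L^1(|x|^{-\mu})}\le\|u_0-u_{0,R}\|_{L^1(|x|^{-\mu})}.$$
The right side tends to $0$ as $R\to\infty$.

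Since $s/F(s)$ is bounded for $s\ge0$, the function $g$ is the sum of an $L^1(\mathcal C)$ function and a bounded function tending to $-\log\lambda$. So $\langle|g|\rangle_\sigma$ is bounded and $G\to-\log\lambda$. Under (H1), Lemma 7.1 gives smooth convergence. ∎

**Proof of Theorem E.** Suppose that
$$F(s-ct-M)\le w\le F(s-ct+M)\quad\text{on }\mathcal C\times\mathbb R.$$
For each $\sigma$, the function $w(s-\sigma,\theta,t-\sigma/c)$, $t\ge0$, is a solution whose datum lies between $F(s-M)$ and $F(s+M)$. The associated functions $g$ are bounded uniformly in $\sigma$. So (H1), (H2) and the bounds of Lemma 7.1 hold uniformly.

By Remark 6.1, there are bounded numbers $\xi_\sigma$ such that
$$w(s,\theta,t+\xi_\sigma/c)\to F(s-ct)\qquad(\sigma\to\infty).$$
Along a subsequence, $\xi_\sigma\to\xi$. Hence $w=F(s-ct+\xi)$, that is, $u=U_{e^{-\xi}}$. ∎
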